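\documentclass[a4paper,reqno]{amsart}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{mathtools,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{hyperref}
\usepackage[margin=3.3cm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\ab}{\mathrm{ab}}
\newcommand{\UT}{\mathrm{UT}}
\newcommand{\act}[2]{\prescript{#1}{}{#2}}
\renewcommand{\phi}{\varphi}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Ternary semi-direct products and the connectivity of nilpotent coset posets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

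\begin{abstract}
We study the poset of cosets of the subgroups of nilpotency class less than $q$ in a group $G$, which models the space $E(q,G)$ of Adem, Cohen and Torres Giese. For $q=2$ it is simply connected only when $G$ is abelian, and Gritschacher and Villarreal have investigated whether its connectivity also detects the nilpotency class when $q\geq 3$. We show that it does not. For every $q\geq 3$ there are groups of class exactly $q$ for which $E(q,G)$ is contractible. For every $d$ and every prime $p$ not dividing $q$, there are finite $p$-groups of class exactly $q$ for which it is $d$-connected. These groups are ternary semi-direct products whose first factor carries trivial actions. We also show that, for a finite group, contractibility does force the class to be less than $q$.
\end{abstract}

\maketitle

\section*{Introduction}

The cosets of the abelian subgroups of a group $G$ form a poset under inclusion. If $G$ is abelian, this poset has a largest element, and is therefore contractible. Conversely, if it is simply connected, then $G$ is the colimit of its abelian subgroups \cite{AH93}. The map $g\mapsto g^{-1}$ is a homomorphism on each of these subgroups, hence on $G$, so that $G$ is abelian. Thus the fundamental group of the poset detects commutativity; see \cite{Oka18,AGV23}, the second of which extends this criterion to compact Lie groups.

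Replacing abelian subgroups by subgroups of nilpotency class less than $q$ leads to the filtration
\[B(2,G)\subseteq B(3,G)\subseteq\cdots\subseteq BG\]
of the classifying space introduced by Adem, Cohen and Torres Giese \cite{ACT12}. The homotopy fiber $E(q,G)$ of $B(q,G)\to BG$ has the homotopy type of the poset of cosets of these subgroups. In the language of Abels and Holz \cite{AH93}, its connectivity measures how highly $G$ is generated by them. It is again contractible when $G$ has class less than $q$, but there is no obvious substitute for the inversion map to prove a converse.

Gritschacher and Villarreal \cite{GV22} took up the resulting question: \emph{for $q\geq 3$, does a sufficiently high connectivity of $E(q,G)$ force $G$ to have class less than $q$?} They gave a positive answer for $q=3$ and for groups of class at most $3$ satisfying additional hypotheses. For those groups, $E(3,G)$ is simply connected if and only if $G$ is $2$-Engel, and $2$-connected if and only if $G$ has class at most $2$. To our knowledge, it has remained open for every $q\geq 3$ whether even contractibility suffices in general.

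Our purpose is to answer this question, in the negative, for all $q\geq 3$. We construct groups of class exactly $q$ for which $E(q,G)$ is contractible (Theorem~\ref{thm:contractible}); in fact, every torsion-free group of class $q$ embeds in such a group. We also show that no degree of connectivity suffices for finite groups: for each $d$ and each prime $p\nmid q$, there is a finite $p$-group of class $q$, which is not even $(q-1)$-Engel, such that $E(q,G)$ is $d$-connected (Theorem~\ref{thm:finite}). This is as much as one can ask of a finite group, since $E(q,G)$ is never acyclic when $G$ is finite and not of class less than $q$ (Theorem~\ref{thm:acyclic}).

The construction relies on the ternary semi-direct products of Carrasco and Cegarra \cite{CC91}. Duvieusart \cite{Duv26} has shown that such a product $(A\rtimes B)\rtimes C$ is determined by actions together with one equivariant morphism $\phi$, from the kernel of $C*B\to B\rtimes C$ to $A$, and that Heisenberg groups arise in this way from trivial actions. Our groups, which are central products, also fit this description, with trivial actions on $A$. By taking enough factors in the central product, we obtain a group in which commutators of weight $q$ can be corrected by prescribed amounts. To contract a finite subcomplex, it then remains to find the right correction. This is a linear problem, and it has a solution when $q\geq 3$ and division by $q$ is possible. Our formula for it is modeled on the classical recovery of a Gram matrix from squared distances \cite{Sch35}, and is related to the projectivity of Schur functors on finite sets \cite{WG14}.

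The text has five sections. The first recalls coset complexes and commutator forms, and gives a local criterion for connectivity. In the second we build the ternary semi-direct products and show how to prescribe their commutators. The third section proves contractibility, and the fourth deals with finite groups. In the last one we specialize to unitriangular matrices, where the need for both hypotheses on $q$ can be seen directly.

\section{Coset complexes and commutator forms}

We fix an integer $q\geq 2$. We write $[x,y]=xyx^{-1}y^{-1}$ and $[x_1,\dots,x_q]=[x_1,[x_2,\dots,x_q]]$. The lower central series of $G$ is $G=\gamma_1(G)\geq\gamma_2(G)\geq\cdots$, so that $G$ has class less than $q$ when $\gamma_q(G)=1$. The image of $g\in G$ in the abelianization $G_{\ab}$ is denoted $\overline{g}$.

\begin{definition}[\cite{AH93,ACT12}]
For a finite non-empty subset $\sigma$ of a group $G$, let $K_\sigma$ be the subgroup generated by the elements $g^{-1}g'$ with $g,g'\in\sigma$. The simplicial complex $X(q,G)$ has vertex set $G$, and its simplices are the sets $\sigma$ such that $\gamma_q(K_\sigma)=1$.
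\end{definition}

A finite set is thus a simplex exactly when it lies in a coset of a subgroup of class less than $q$. In particular, any two elements span an edge. The space $E(q,G)$ is the realization of the simplicial set of tuples $(g_0,\dots,g_n)$ whose entries form a simplex, so it is homotopy equivalent to $X(q,G)$. The same holds for the poset of cosets, because these give a cover of $X(q,G)$ by full simplices which is closed under non-empty intersections \cite{AH93}. We will work with $X(q,G)$ throughout.

For an abelian group $W$, the \emph{Dynkin map} $\theta\colon W^{\otimes q}\to W^{\otimes q}$ is defined by
\[\theta(w_1\otimes\cdots\otimes w_q)=[w_1,[w_2,\dots,[w_{q-1},w_q]\dots]],\]
where the brackets are ring commutators in the tensor ring of $W$. It is an integral linear combination of permutations of the factors, and therefore commutes with $f^{\otimes q}$ for every homomorphism $f$. The Dynkin--Specht--Wever theorem \cite[Theorem 1.4]{Reu93} states that
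\begin{equation}\label{eq:dsw}
\theta^2=q\,\theta.
\end{equation}
We will identify homomorphisms $\omega$ defined on $W^{\otimes q}$ with multilinear maps. We say that $\omega$ \emph{vanishes on} a subgroup $M\leq W$ if $\omega(w_1,\dots,w_q)=0$ for all $w_1,\dots,w_q\in M$.

\begin{lemma}\label{lem:form}
Let $G$ be a group of class at most $q$.
\begin{enumerate}[(1)]
\item The formula $\omega_G(\overline{g}_1,\dots,\overline{g}_q)=[g_1,\dots,g_q]$ defines a homomorphism $\omega_G\colon G_{\ab}^{\otimes q}\to\gamma_q(G)$, and $\omega_G\,\theta=q\,\omega_G$.
\item A finite non-empty set $\sigma\subseteq G$ is a simplex of $X(q,G)$ if and only if $\omega_G$ vanishes on the subgroup generated by the differences $\overline{g}-\overline{g}'$ with $g,g'\in\sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\omega_G$ is the iterated bracket of the Lie ring $\bigoplus_i\gamma_i(G)/\gamma_{i+1}(G)$, so it is well defined and multilinear. Choose a surjection $f\colon W\to G_{\ab}$ with $W$ free abelian. The Lie subring of the tensor ring generated by $W$ is the free Lie ring on $W$ \cite{Reu93}. Hence $\omega_Gf^{\otimes q}=\lambda\theta$ for a homomorphism $\lambda$ defined on the image of $\theta$. By \eqref{eq:dsw}, we have $\omega_G\theta f^{\otimes q}=\lambda\theta^2=q\,\omega_Gf^{\otimes q}$, which proves (1).

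For (2), the subgroup in the statement is the image of $K_\sigma$ in $G_{\ab}$, and $\gamma_q(K_\sigma)$ is generated by the commutators $[g_1,\dots,g_q]$ with $g_i\in K_\sigma$.
\end{proof}

For a set $S$ of vertices of a simplicial complex $X$, we denote by $X_S$ the full subcomplex on $S$.

\begin{definition}
A simplicial complex $X$ satisfies condition $(\mathrm{N}_m)$ if every non-empty set $S$ of at most $m$ vertices is contained in a set $S'$ of at most $2m+1$ vertices such that the inclusion $X_S\to X_{S'}$ is null-homotopic.
\end{definition}

Local conditions of this kind are a familiar source of high connectivity; compare the conic complexes of \cite{Bar23}. We put $m_0=2$ and $m_j=(j+1)(2m_{j-1}+2)$ for $j\geq 1$.

\begin{lemma}\label{lem:local}
If a non-empty simplicial complex $X$ satisfies $(\mathrm{N}_m)$ for all $m\leq m_d$, then it is $d$-connected. If it satisfies $(\mathrm{N}_m)$ for all $m$, then it is contractible.
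\end{lemma}

\begin{proof}
We extend the inclusion of the $d$-skeleton of $X$ to the cone on this skeleton. We proceed by induction on $j\leq d$, in such a way that the cone on each $j$-simplex is mapped into a full subcomplex with at most $2m_j+1$ vertices.

Send the apex to any vertex. Let $\sigma$ be a $j$-simplex, and suppose that the map is defined on the cones on all simplices of lower dimension. The boundary of the cone on $\sigma$ is then mapped into a full subcomplex with at most $m_j$ vertices. Indeed, for $j=0$ this boundary consists of two points, and for $j\geq 1$ it is the union of $\sigma$ and of the cones on its $j+1$ facets. By $(\mathrm{N}_{m_j})$, the map extends as required.

Thus the inclusion of the $d$-skeleton is null-homotopic, and $X$ is $d$-connected by cellular approximation. The second claim follows by Whitehead's theorem.
\end{proof}

\section{Ternary semi-direct products with trivial actions}

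\subsection{Adding twisting morphisms}

Let $A,B,C$ be groups, with an action $\xi$ of $C$ on $B$, and let $K[\xi]$ be the kernel of $C*B\to B\rtimes C$. By \cite[Sections 2.2 and 5.1]{Duv26}, a ternary semi-direct product of $A,B,C$ is given by actions of $B$ and $C$ on $A$ and an equivariant morphism $\phi\colon K[\xi]\to A$, subject to a compatibility condition. The group $K[\xi]$ is free on the elements $cbc^{-1}(\act{c}{b})^{-1}$ with $c\neq 1\neq b$, and the values of $\phi$ on these elements form the function $\Phi(c,b)$ of \cite{CC91}.

If both actions on $A$ are trivial, the conditions say that $\phi$ is invariant under conjugation and takes central values. Such morphisms can be added. We record the case that we need; the central subgroup $Z$ is written additively whenever no other element of $A$ is involved.

\begin{proposition}[\cite{CC91,Duv26}]\label{prop:ternary}
Let $Z$ be a central subgroup of a group $A$, let $B$ be a $C$-module, and let $\Phi\colon C\times B\to Z$ satisfy
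\begin{equation}\label{eq:Phi}
\Phi(c,b+b')=\Phi(c,b)+\Phi(c,b'),\qquad \Phi(cc',b)=\Phi(c',b)+\Phi(c,\act{c'}{b}).
\end{equation}
Then the set $A\times B\times C$ is a group for the multiplication
\[(a,b,c)\cdot(a',b',c')=\bigl(aa'\,\Phi(c,b'),\;b+\act{c}{b'},\;cc'\bigr).\]
\end{proposition}

\begin{proof}
By the first identity and the centrality of $Z$, each map $(a,b)\mapsto(a\,\Phi(c,b),\act{c}{b})$ is an endomorphism of $A\times B$. The second identity implies that $\Phi(1,b)=0$, and that these maps define an action of $C$. The multiplication above is that of $(A\times B)\rtimes C$.
\end{proof}

For $\Phi=0$ this group is $A\times(B\rtimes C)$. Its complex retracts onto $X(q,A)$, so it cannot be more highly connected than $X(q,A)$. Any gain in connectivity must therefore come from $\Phi$.

From now on, we fix
\begin{itemize}
\item a group $A$ of class at most $q$;
\item a central subgroup $Z$ of $A$ containing $\gamma_q(A)$;
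\item a commutative unital ring $R$ and an $R$-module structure on $Z$.
\end{itemize}
One can always take $R=\Z$. The group $C=\UT_q(R)$ of upper unitriangular matrices acts on the module $Z^q$ of columns, fixing the submodule $Z$ given by the first coordinate. Let $B=Z^{q-1}$ be the quotient module, with coordinates $b_2,\dots,b_q$. The action on $Z^q=Z\oplus B$ is
\[c\cdot(z,b)=(z+\Phi(c,b),\act{c}{b}),\qquad\text{where}\quad\Phi(c,b)=\sum_{j=2}^{q}c_{1j}b_j,\]
so that $\Phi$ satisfies \eqref{eq:Phi}. The corresponding ternary semi-direct product of $Z,B,C$ is $U=Z^q\rtimes C$. We view $U$ as the group of upper unitriangular matrices of size $q+1$ whose entries above the diagonal lie in $Z$ in the last column, and in $R$ elsewhere.

\begin{definition}
For a non-empty set $I$, let $B_I=\bigoplus_{I}B$ and $C_I=\bigoplus_I C$ be the restricted direct powers, with the componentwise action, and put
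\[\Phi_I(c,b)=\sum_{i\in I}\Phi(c_i,b_i).\]
This function satisfies \eqref{eq:Phi}, and we denote by $A_I$ the resulting ternary semi-direct product of $A$, $B_I$ and $C_I$.
\end{definition}

For each $i\in I$, the triples $(z,b,c)$ with $z\in Z$ and with $b,c$ supported at $i$ form a copy $U_i$ of $U$. These subgroups commute with each other and with $A$. Multiplication thus gives a surjective homomorphism
\begin{equation}\label{eq:central}
A\times\bigoplus_{i\in I}U_i\to A_I,
\end{equation}
whose kernel consists of the families of elements of $Z$ with sum zero. In other words, $A_I$ is also the central product of $A$ and of the $U_i$.

Let $D=R^{q-1}\oplus Z$ be the group of superdiagonals of elements of $U$. Writing $x^{(k)}$ for the $k$-th component of $x\in D$, we define
\[\mu\colon D^{\otimes q}\to Z,\qquad\mu(x_1,\dots,x_q)=x_1^{(1)}x_2^{(2)}\cdots x_q^{(q)}.\]
Since $Z$ is central, $\omega_A$ may be regarded as a multilinear map on $A/Z[A,A]$.

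\begin{proposition}\label{prop:commutator}
The group $A_I$ has class at most $q$, we have $\gamma_q(A_I)=Z$, and
\[(A_I)_{\ab}\simeq A/Z[A,A]\oplus\bigoplus_{i\in I}D.\]
If $x_1,\dots,x_q\in(A_I)_{\ab}$ have components $x_{k,0}\in A/Z[A,A]$ and $x_{k,i}\in D$, then
\begin{equation}\label{eq:omega}
\omega_{A_I}(x_1,\dots,x_q)=\omega_A(x_{1,0},\dots,x_{q,0})+\sum_{i\in I}\mu\theta(x_{1,i},\dots,x_{q,i}).
\end{equation}
Moreover, if $Z\neq 0$, there exist $g,g'\in A_I$ with $[g,\dots,g,g']\neq 1$, where $g$ occurs $q-1$ times.
\end{proposition}

\begin{proof}
Write the elements of $U$ as $1+M$, with $M$ strictly upper triangular. A product of $q+1$ such matrices $M$ is zero. A product of $q$ of them can only have a non-zero entry in the upper right corner, and this entry is the value of $\mu$ on their superdiagonals.

If $M$ and $M'$ vanish below the $k$-th and the $l$-th superdiagonal respectively, then $[1+M,1+M']$ agrees with $1+MM'-M'M$ up to and including the $(k+l)$-th superdiagonal. It follows that $U$ has class at most $q$, and that its commutators of weight $q$ are given by $\mu\theta$. Each elementary matrix whose non-trivial entry lies above the first superdiagonal is a commutator, so $U_{\ab}=D$. The bound on the class, the abelianization and formula \eqref{eq:omega} now follow from \eqref{eq:central}.

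Finally, for $z\in Z$, put $x=(1,\dots,1,0)$ and $y=(0,\dots,0,z)$ in $D$. The only term of $\theta(x\otimes\cdots\otimes x\otimes y)$ whose last factor is $y$ is $x\otimes\cdots\otimes x\otimes y$, and $\mu$ kills the other terms. Hence $\mu\theta(x,\dots,x,y)=z$. This gives both $\gamma_q(A_I)=Z$ and the last claim.
\end{proof}

\subsection{Prescribing commutators}

\begin{definition}
The set $I$ is \emph{$m$-large} if it is infinite, or if $R$ and $Z$ are finite and
\[|I|\geq 2^{q-1}\,|Z|\;m^q\,|D|^m.\]
\end{definition}

An $m$-large set is also $m'$-large for $m'\leq m$. The next result says that, when $I$ is large, we can perturb given elements of $A_I$ so as to change their commutators by a prescribed form, without creating any mixed terms.

\begin{proposition}\label{prop:prescribe}
Let $W$ be a free abelian group of rank $m\geq 1$, and let $\pi\colon W\to(A_I)_{\ab}$ and $T\colon W^{\otimes q}\to Z$ be homomorphisms. If $I$ is $m$-large, there exists a homomorphism $h\colon W\to(A_I)_{\ab}$ such that
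\begin{equation}\label{eq:prescribe}
\omega_{A_I}(\pi v_1+hw_1,\dots,\pi v_q+hw_q)=\omega_{A_I}(\pi v_1,\dots,\pi v_q)+T\theta(w_1,\dots,w_q)
\end{equation}
for all $v_1,\dots,v_q,w_1,\dots,w_q\in W$.
\end{proposition}

\begin{proof}
Let $\pi_i\colon W\to D$ be the components of $\pi$. It suffices to find homomorphisms $h_i\colon W\to D$, almost all zero, such that
\begin{equation}\label{eq:mu}
\sum_{i\in I}\mu(\pi_iv_1+h_iw_1,\dots,\pi_iv_q+h_iw_q)=\sum_{i\in I}\mu(\pi_iv_1,\dots,\pi_iv_q)+T(w_1,\dots,w_q).
\end{equation}
Indeed, both sides are homomorphisms on $(W\oplus W)^{\otimes q}$. Composing them with $\theta$ and using \eqref{eq:omega} gives \eqref{eq:prescribe}, for the map $h$ with components $h_i$ and with component $0$ in $A/Z[A,A]$.

Choose a basis $(e_s)_{s\in S}$ of $W$, with coordinate functions $e_s^*$. For each $\mathbf{s}=(s_1,\dots,s_q)\in S^q$, define $f_{\mathbf{s}}\colon W\to D$ by
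\[f_{\mathbf{s}}(w)=\bigl(e_{s_1}^*(w),\dots,e_{s_{q-1}}^*(w),\;e_{s_q}^*(w)\,T(e_{s_1},\dots,e_{s_q})\bigr).\]
By multilinearity, we have
\begin{equation}\label{eq:sum}
\sum_{\mathbf{s}\in S^q}\mu(f_{\mathbf{s}}w_1,\dots,f_{\mathbf{s}}w_q)=T(w_1,\dots,w_q).
\end{equation}

Suppose first that $I$ is infinite. Since $W$ is finitely generated, almost all the $\pi_i$ are zero. We choose distinct indices $i(\mathbf{s})$ with $\pi_{i(\mathbf{s})}=0$, and put $h_{i(\mathbf{s})}=f_{\mathbf{s}}$ and $h_i=0$ for all other $i$. Then \eqref{eq:mu} follows from \eqref{eq:sum}.

Suppose now that $I$ is finite, and put $n=|Z|$. There are $|D|^m$ homomorphisms $W\to D$, so we can find $2^{q-1}n\,m^q$ indices $i$ for which the maps $\pi_i$ are all equal. We divide them into blocks of size $2^{q-1}n$, one for each $\mathbf{s}\in S^q$, and put $h_i=0$ outside these blocks.

For $J\subseteq\{1,\dots,q\}$, let $f^J_{\mathbf{s}}$ be obtained from $f_{\mathbf{s}}$ by replacing the components outside $J$ by zero. Within the block of $\mathbf{s}$, we let $h_i=f^J_{\mathbf{s}}$ for one index $i$ if $q-|J|$ is even, and for $n-1$ indices $i$ if $q-|J|$ is odd. This uses every index of the block exactly once.

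Put $\alpha_k=(\pi_iv_k)^{(k)}$, which does not depend on the index $i$ in the block, and $\beta_k=(f_{\mathbf{s}}w_k)^{(k)}$. As $nZ=0$, the block contributes to the left-hand side of \eqref{eq:mu} the element
\[\sum_{J}(-1)^{q-|J|}\prod_{k\in J}(\alpha_k+\beta_k)\prod_{k\notin J}\alpha_k=\beta_1\cdots\beta_q=\mu(f_{\mathbf{s}}w_1,\dots,f_{\mathbf{s}}w_q).\]
It contributes $2^{q-1}n\,\alpha_1\cdots\alpha_q=0$ to the sum on the right-hand side. Hence \eqref{eq:mu} again follows from \eqref{eq:sum}.
\end{proof}

\section{Contractibility}

\subsection{Extension of commutator forms}

Let $S$ be a finite set, and let $W$ be the free abelian group with basis $(e_s)_{s\in S}$. For $\sigma\subseteq S$, we denote by $W_\sigma$ the subgroup generated by the $e_s$ with $s\in\sigma$, and by $W^0_\sigma$ the subgroup generated by the $e_s-e_{s'}$ with $s,s'\in\sigma$. We write $W^0$ for $W^0_S$; it is the kernel of the augmentation $W\to\Z$. All these subgroups are direct summands, so their tensor powers are subgroups of $W^{\otimes q}$.

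Commutator forms on $W^0_\sigma$ will tell us whether $\sigma$ is a simplex, and those on $W_\sigma$ whether the cone on $\sigma$ is one. The following lemma passes from the former to the latter, for all $\sigma$ at once.

\begin{lemma}\label{lem:rho}
If $q\geq 3$, there is an endomorphism $\rho$ of $W^{\otimes q}$ such that
\begin{enumerate}[(1)]
\item $\rho(W_\sigma^{\otimes q})\subseteq(W^0_\sigma)^{\otimes q}$ for every $\sigma\subseteq S$;
\item $\rho$ coincides with $\theta$ on $(W^0)^{\otimes q}$.
\end{enumerate}
\end{lemma}

\begin{proof}
For distinct $i,j\in\{1,\dots,q\}$, let $\tau_{i,j}$ be the transposition of the $i$-th and $j$-th factors of $W^{\otimes q}$. Put $r(i)=j$, and $r(k)=i$ for $k\neq i$, and define
\[\rho_{i,j}(e_{s_1}\otimes\cdots\otimes e_{s_q})=(e_{s_1}-e_{s_{r(1)}})\otimes\cdots\otimes(e_{s_q}-e_{s_{r(q)}}).\]
This endomorphism satisfies (1). We claim that it coincides with $1+\tau_{i,j}$ on $(W^0)^{\otimes q}$.

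For a function $u$ from $\{1,\dots,q\}$ to itself, let $u^*$ be the endomorphism sending $e_{s_1}\otimes\cdots\otimes e_{s_q}$ to $e_{s_{u(1)}}\otimes\cdots\otimes e_{s_{u(q)}}$. If some $l$ is not in the image of $u$, then $u^*$ factors through the map which applies the augmentation to the $l$-th factor, so it is zero on $(W^0)^{\otimes q}$. Expanding the product gives
\[\rho_{i,j}=\sum_{J\subseteq\{1,\dots,q\}}(-1)^{|J|}u_J^*,\]
where $u_J$ agrees with $r$ on $J$ and with the identity elsewhere. If $J$ contains some $k\notin\{i,j\}$, then $k$ is not in the image of $u_J$. If $J=\{i\}$ or $J=\{j\}$, then the element of $J$ is not in the image of $u_J$. Only $J=\emptyset$ and $J=\{i,j\}$ remain, and these give $1+\tau_{i,j}$, as claimed.

In any associative ring we have
\[[x,[y,z]]=(xyz+zyx)-(xzy+yzx).\]
Since $q\geq 3$, we can apply this to the last three factors, and obtain
\[\theta=\theta'\circ\bigl((1+\tau_{q-2,q})-\tau_{q-1,q}(1+\tau_{q-2,q-1})\bigr).\]
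Here $\theta'$ sends $w_1\otimes\cdots\otimes w_{q-3}\otimes t$, for $t\in W^{\otimes 3}$, to $[w_1,\dots,[w_{q-3},t]\dots]$. It is a linear combination of permutations of the factors, and such permutations preserve each $(W^0_\sigma)^{\otimes q}$. Thus
\[\rho=\theta'\circ(\rho_{q-2,q}-\tau_{q-1,q}\,\rho_{q-2,q-1})\]
satisfies both (1) and (2).
\end{proof}

\begin{corollary}\label{cor:extend}
Assume that $q\geq 3$ and that multiplication by $q$ is bijective on $Z$. Let $\omega\colon W^{\otimes q}\to Z$ satisfy $\omega\theta=q\,\omega$. Then there exists $T\colon W^{\otimes q}\to Z$ such that
\begin{enumerate}[(1)]
\item $T\theta$ vanishes on $W^0$;
\item for every $\sigma\subseteq S$, if $\omega$ vanishes on $W^0_\sigma$, then $\omega+T\theta$ vanishes on $W_\sigma$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $T=q^{-2}\omega\rho-q^{-1}\omega$, so that $\omega+T\theta=q^{-2}\omega\rho\theta$. The map $\theta$ preserves $(W^0)^{\otimes q}$, and on this subgroup we have $q^{-2}\omega\rho\theta=q^{-2}\omega\theta^2=\omega$. This proves (1). The map $\theta$ also preserves $W_\sigma^{\otimes q}$, which $\rho$ sends into $(W_\sigma^0)^{\otimes q}$. This proves (2).
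\end{proof}

\subsection{Construction of cones}

Recall that two simplicial maps $f,f'$ are \emph{contiguous} if $f(\sigma)\cup f'(\sigma)$ is a simplex for every simplex $\sigma$, and that contiguous maps are homotopic.

\begin{proposition}\label{prop:cone}
Assume that $q\geq 3$ and that multiplication by $q$ is bijective on $Z$. If $I$ is $m$-large, then $X(q,A_I)$ satisfies $(\mathrm{N}_m)$.
\end{proposition}

\begin{proof}
Write $G=A_I$ and $X=X(q,G)$, and let $S\subseteq G$ be a non-empty set with at most $m$ elements. Define $\pi\colon W\to G_{\ab}$ by $\pi(e_s)=\overline{s}$, and put $\omega=\omega_G\,\pi^{\otimes q}$. By Lemma~\ref{lem:form}, we have $\omega\theta=q\,\omega$, and $\omega$ vanishes on $W^0_\sigma$ for every simplex $\sigma$ of $X_S$. Let $T$ be given by Corollary~\ref{cor:extend}, and let $h$ be given by Proposition~\ref{prop:prescribe}.

Fix $o\in S$. Choose an element $g_*\in G$, and for each $s\in S$ an element $f(s)\in G$, such that
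\[\overline{g}_*=-h(e_o),\qquad\overline{f(s)}=\pi(e_s)+h(e_s-e_o).\]
Let $\sigma$ be a simplex of $X_S$. The differences between images in $G_{\ab}$ of elements of $\sigma\cup f(\sigma)$ lie in $\pi(W^0_\sigma)+h(W^0)$. For $v_k\in W_\sigma^0$ and $w_k\in W^0$, both terms on the right-hand side of \eqref{eq:prescribe} are zero. Thus $\omega_G$ vanishes on this subgroup, and $\sigma\cup f(\sigma)$ is a simplex.

Next, we have $\overline{f(s)}-\overline{g}_*=(\pi+h)(e_s)$. The differences between images of elements of $f(\sigma)\cup\{g_*\}$ therefore lie in $(\pi+h)(W_\sigma)$. Taking $v_k=w_k\in W_\sigma$ in \eqref{eq:prescribe} gives
\[\omega_G\bigl((\pi+h)w_1,\dots,(\pi+h)w_q\bigr)=(\omega+T\theta)(w_1,\dots,w_q)=0,\]
so that $f(\sigma)\cup\{g_*\}$ is a simplex as well.

The set $S'=S\cup f(S)\cup\{g_*\}$ has at most $2m+1$ elements. We have shown that $f$ is a simplicial map $X_S\to X_{S'}$ which is contiguous both to the inclusion and to a constant map. Hence the inclusion is null-homotopic.
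\end{proof}

\begin{theorem}\label{thm:contractible}
Let $q\geq 3$, and assume that multiplication by $q$ is bijective on $Z$. If $I$ is infinite, then $E(q,A_I)$ is contractible; equivalently, $B(q,A_I)\to BA_I$ is a homotopy equivalence. If moreover $Z\neq 0$, then $A_I$ has class exactly $q$, and has a $2$-generator subgroup of class $q$.
\end{theorem}

\begin{proof}
An infinite set is $m$-large for all $m$, so the first claim follows from Proposition~\ref{prop:cone} and Lemma~\ref{lem:local}. The second one is contained in Proposition~\ref{prop:commutator}.
\end{proof}

\begin{corollary}
Let $q\geq 3$, and let $H$ be a group of class $q$ such that multiplication by $q$ is injective on $\gamma_q(H)$; for instance, $H$ may be any torsion-free group of class $q$. Then $H$ embeds in a group $G$ of class $q$ such that $E(q,G)$ is contractible.
\end{corollary}

\begin{proof}
The central subgroup $\gamma_q(H)$ embeds in $Z=\gamma_q(H)\otimes\Z[1/q]$. Let $A$ be the quotient of $H\times Z$ which identifies the two copies of $\gamma_q(H)$. It contains $H$ and $Z$, and $Z$ is central and contains $\gamma_q(A)$. We can then take $G=A_I$, with $R=\Z$ and $I$ infinite.
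\end{proof}

\section{Finite groups}

\subsection{Highly connected complexes}

The finite case of Proposition~\ref{prop:cone} gives the following result.

\begin{theorem}\label{thm:finite}
Let $q\geq 3$ and $d\geq 0$, and let $p$ be a prime not dividing $q$. Every finite $p$-group of class at most $q$ embeds in a finite $p$-group $G$ such that
\begin{enumerate}[(1)]
\item $G$ has class exactly $q$, and is not $(q-1)$-Engel;
\item $E(q,G)$ is $d$-connected.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $H$ be the given group. Put $A=H\times\Z/p$, let $Z$ be the center of $A$, and let $R=\Z/|Z|$. Then $Z$ is non-zero, it contains $\gamma_q(A)$, and multiplication by $q$ is bijective on it. Choose a finite set $I$ which is $m_d$-large. The group $G=A_I$ is a finite $p$-group containing $H$. It satisfies (1) by Proposition~\ref{prop:commutator}, and (2) by Proposition~\ref{prop:cone} and Lemma~\ref{lem:local}.
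\end{proof}

In particular, the two criteria of \cite{GV22} recalled in the introduction both fail, without their additional hypotheses, for finite $p$-groups of class $3$ and every $p\neq 3$.

\subsection{Acyclic complexes}

One cannot let $d$ be infinite in Theorem~\ref{thm:finite}. This follows from a standard fixed point argument, which goes back to Smith and Oliver \cite{Oli75}, and which was applied to the poset of all proper cosets in \cite{SW16}.

\begin{theorem}\label{thm:acyclic}
For a finite group $G$ and $q\geq 2$, the following conditions are equivalent:
\begin{enumerate}[(1)]
\item $G$ has class less than $q$;
\item $E(q,G)$ is contractible;
\item the reduced integral homology of $E(q,G)$ is zero.
\end{enumerate}
\end{theorem}

\begin{proof}
If (1) holds, then $X=X(q,G)$ is a full simplex, which gives (2); and (2) implies (3).

Assume (3). The group $G$ acts on the finite complex $X$ by left multiplication. Let $H\leq G$ have a normal $p$-subgroup $P$ with $H/P$ cyclic, for some prime $p$. By Smith's theorem, the fixed set $X^P$ is $\F_p$-acyclic. It is a finite polyhedron, so it is also $\mathbb{Q}$-acyclic. By the Lefschetz fixed point theorem, a generator of $H/P$ fixes a point of $X^P$. Thus $H$ stabilizes a simplex $\sigma$. For $g\in\sigma$ we have $g^{-1}Hg\leq K_\sigma$, and so $\gamma_q(H)=1$.

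By Schmidt's theorem \cite[III.5.2]{Hup67}, a minimal non-nilpotent finite group has a normal Sylow subgroup with cyclic quotient. Hence $G$ has no such subgroup, and is nilpotent. Its Sylow subgroups have class less than $q$ by the previous paragraph, which proves (1).
\end{proof}

\section{Unitriangular groups}

If $A=Z=R$, then $U=\UT_{q+1}(R)$, and $A_I$ is the central product of copies of $\UT_{q+1}(R)$ indexed by $I$. We denote this group by $H_q(R,I)$.

\subsection{Heisenberg groups}

For $q=2$, all three actions are trivial and $\Phi_I(c,b)=\sum_ic_ib_i$. Thus $H_2(R,I)$ is a generalized Heisenberg group, as in \cite[Section 5.1]{Duv26}, and for $R=\F_p$ and $I$ finite it is an extraspecial group. Its complex is never simply connected, since the group is not abelian. Accordingly, Lemma~\ref{lem:rho} has no counterpart for $q=2$: the Dynkin map is then $1-\tau_{1,2}$, whereas our construction produces $1+\tau_{1,2}$.

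Okay \cite{Oka18} has shown that the universal cover of $E(2,G)$, for $G$ extraspecial of order $p^{2r+1}$ with $r\geq 2$, is homotopy equivalent to a wedge of $r$-spheres. Theorem~\ref{thm:finite} can be seen as an analogue of this growth of connectivity, in which the fundamental group disappears as well.

\subsection{Higher nilpotency class}

For $q\geq 3$, our results give the following explicit counterexamples.

\begin{example}
The group $G=H_q(\Z[1/q],\mathbb{N})$ is countable and torsion-free, it has class $q$, and $E(q,G)$ is contractible. For $p\nmid q$, the locally finite $p$-group $H_q(\F_p,\mathbb{N})$ also has class $q$ and a contractible space $E(q,-)$. It is the union of the finite groups $G_N=H_q(\F_p,\{1,\dots,N\})$. The connectivity of $E(q,G_N)$ tends to infinity with $N$, although none of these spaces is acyclic.
\end{example}

\begin{example}
The division by $q$ is already visible when one fills a triangle for $q=3$. Let $W$ have basis $e_0,e_1,e_2$, and put $x=e_1-e_0$ and $y=e_2-e_1$. Modulo the brackets involving only two basis elements, the Lie elements of degree $3$ form the abelian group generated by
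\[t_0=[e_0,[e_1,e_2]],\qquad t_1=[e_1,[e_2,e_0]],\qquad t_2=[e_2,[e_0,e_1]],\]
with the single relation $t_0+t_1+t_2=0$. In this quotient we have
\[[x,[x,y]]=t_1-t_0,\qquad[y,[x,y]]=t_2-t_1.\]
These two elements are independent, and generate a subgroup of index $3$. Hence, if $3$ is invertible, any values of the two commutators on $W^0$ extend to a form on $W$ which vanishes on the three subgroups $W_{\{i,j\}}$. These three subgroups correspond to the three triangles of the cone.
\end{example}

\subsection{The prime $q$}

The hypothesis that $q$ be invertible cannot be removed from Theorem~\ref{thm:contractible}.

\begin{proposition}
For every prime $p$ and every non-empty set $I$, the group $G=H_p(\F_p,I)$ satisfies $H^1(E(p,G);\F_p)\neq 0$.
\end{proposition}

\begin{proof}
In $\UT_{p+1}(\F_p)$ we have $(1+M)^p=1+M^p$, which is the element of $Z=\F_p$ given by the product of the superdiagonal entries of $M$. By \eqref{eq:central}, the formula $\psi(g)=g^p$ defines a function $G\to\F_p$ which vanishes on $[G,G]$.

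The Hall--Petresco formula \cite[III.9.4]{Hup67} reads
\[x^py^p=(xy)^pc_2^{\binom{p}{2}}\cdots c_{p-1}^{\binom{p}{p-1}}c_p,\qquad\text{with } c_k\in\gamma_k(\langle x,y\rangle).\]
It shows that $\psi$ is a homomorphism on each subgroup of class less than $p$. Thus $(g,g')\mapsto\psi(g^{-1}g')$ is a $1$-cocycle on $X(p,G)$.

Suppose that it is the coboundary of a function $F$. Since any two vertices span an edge, we have $\psi(g^{-1}g')=F(g')-F(g)$ for all $g,g'$, so that $\psi$ is a homomorphism on $G$. But $\psi$ vanishes on the elementary matrices, which generate $G$, and not on a matrix whose superdiagonal entries are all equal to $1$. This is a contradiction.
\end{proof}

\begin{remark}
The groups of Theorem~\ref{thm:contractible} are not finitely generated when $Z\neq 0$, and they have class $q$. We do not know whether $E(q,G)$ can be contractible for a finitely generated group with $\gamma_q(G)\neq 1$, or for any group with $\gamma_{q+1}(G)\neq 1$.
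\end{remark}

\end{document}
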